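\documentclass[a4paper,reqno]{amsart}

\usepackage{lmodern}
\usepackage[all]{xy}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem*{thm*}{Theorem}
\theoremstyle{remark}
\newtheorem{rmk}[equation]{Remark}
\theoremstyle{definition}
\newtheorem{df}[equation]{Definition}

\newcommand{\K}{\mathscr{K}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\two}{{\mathbf{2}}}
\newcommand{\awfs}{{\normalfont\textsc{awfs}}}
\newcommand{\Emb}{F\text{-}\mathbf{Emb}}
\newcommand{\Coalg}{\mathsf{L}\text{-}\mathrm{Coalg}_s}
\newcommand{\tr}[1]{\langle #1\rangle}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\cod}{cod}

\begin{document}
\title{Simple 2-adjunctions and universal fillers}
\author{Claude}
\date{Autonomous unpublished manuscript}

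\begin{abstract}
  This paper gives a short proof of the theorem of Clementino and L\'opez Franco
  that a \emph{simple 2-adjunction} $F\dashv U$ induces a \emph{lax orthogonal
    algebraic weak factorisation system} whose coalgebras are the
  $F$-embeddings. The 2-comonad, the distributive law and the lax idempotency of
  both halves of the system are all read off from one elementary lemma about
  diagonal fillers.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

This paper makes one contribution: a direct and self-contained proof, in full
generality, of the main theorem of Clementino and L\'opez Franco's
article~\cite{CL}, which constructs lax orthogonal algebraic weak factorisation
systems (\awfs s) out of simple 2-adjunctions.

\subsection*{Simple reflections}
Given a reflection $T$ on a category with pullbacks, any $f\colon A\to B$ can be
written as $Rf\cdot Lf$, where $Rf$ is the pullback of $Tf$ along the unit
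$B\to TB$. Cassidy, H\'ebert and Kelly~\cite{CHK} call $T$ \emph{simple} when it
inverts every $Lf$, and in that case they obtain an orthogonal factorisation
system. The reason is a single lifting property: a square from a morphism
inverted by $T$ to a morphism $Rg$ has exactly one diagonal filler. Our aim is
to show that the two-dimensional theorem has an explanation of the same kind.

\subsection*{Simple 2-adjunctions and AWFSs}
An \awfs~\cite{GT,Garner} is a functorial factorisation $f=Rf\cdot Lf$ in which
$L$ is a comonad, $R$ is a monad, and the two are linked by a distributive law.
On a 2-category, it is \emph{lax orthogonal} when $L$ and $R$ are lax
idempotent. In~\cite{CL} the reflection gives way to a 2-adjunction
$F\dashv U\colon\A\to\K$ and the pullback to a comma object. The place of the
inverted morphisms is taken by the \emph{$F$-embeddings}: morphisms $f$ with an
adjunction $Ff\dashv r$ whose unit is an identity.

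\begin{thm*}[{\cite[\S11]{CL}}]
  Let $\A$ have comma objects, let $\K$ have pullbacks, and let
  $F\dashv U\colon\A\to\K$ be a simple 2-adjunction. Then the associated
  factorisation underlies a lax orthogonal \awfs\ $(\mathsf L,\mathsf R)$ on
  $\K$, and the $\mathsf L$-coalgebras are the $F$-embeddings.
\end{thm*}

The complete statement, which also identifies $\mathsf R$, is
Theorem~\ref{thm:main}. We deduce it from Lemma~\ref{l:key}, according to which
a square from an $F$-embedding $f$ to any morphism $g$ determines a unique
filler from $f$ to $Rg$ that respects the right adjoint of $Ff$, and this filler
is universal with respect to 2-cells. The lemma exhibits $Lg$ as the cofree
$F$-embedding on $g$, and so produces the 2-comonad. Its uniqueness clause gives
the distributive law. Its universal property makes $\mathsf L$ and $\mathsf R$
lax idempotent by one self-dual argument.

\subsection*{Earlier work}
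The proof in~\cite{CL} has five stages. The 2-comonad is constructed by
verifying triangle identities (\S11). A 2-monad and a distributive law are
obtained from the correspondence between \awfs s and double categories (\S3,
relying on~\cite{BG}). This 2-monad is identified with a second one, defined by
coreflection (\S11). The latter is proved lax idempotent through a lemma on
monoids in monoidal 2-categories (\S10). Finally, a separate theorem (\S5)
carries lax idempotency over to the 2-comonad. In the present proof the first
stage is replaced by Lemma~\ref{l:key}, and none of the results used in the
other four is needed. The later account~\cite{CLord} is confined to
order-enriched categories, where equations between 2-cells are automatic. Simple
2-adjunctions are also studied, in connection with lax comma 2-categories,
in~\cite{CLN}.

Several ingredients are borrowed, although we prove each in the form we need.
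The factorisation, the formula for the comultiplication and
Lemma~\ref{l:simple} come from \cite[\S\S10--11]{CL}, and our description of
coalgebras extends the calculation made for $F=1$ in \cite[\S4]{CL}. Universal
fillers are the \textsc{kz} diagonal fillers of \cite[\S8]{CL}.
Lemma~\ref{l:criterion} is a variant of an implication in \cite[\S9]{CL}, and
rests on the description of lax idempotency by left extensions developed
in~\cite{MW}. The idea of looking at the composite $LRf\cdot Lf$ belongs to the
double-categorical approach of~\cite{BG}.

\subsection*{Description of sections}
Section~\ref{sec:background} fixes the terminology, and Section~\ref{sec:lofs}
gives a criterion for lax orthogonality. Section~\ref{sec:simple} unpacks the
definition of simple 2-adjunction. The lifting lemma and the theorem occupy
Section~\ref{sec:main}.

\section{Background on adjunctions and AWFSs}
\label{sec:background}

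All 2-categorical notions are strict, and limits have their two-dimensional
universal property. A dot denotes composition of morphisms and whiskering, while
$\circ$ denotes vertical composition of 2-cells. In the 2-category of arrows
$\K^\two$, a morphism $(h,k)\colon f\to g$ is a square with $g\cdot h=k\cdot f$,
and a 2-cell is a pair $(\alpha,\beta)$ with $g\cdot\alpha=\beta\cdot f$.

\subsection{Coretract adjunctions}
A \emph{coretract adjunction} $\ell\dashv r$ is an adjunction with identity
unit. Thus $r\cdot\ell=1$, and the counit
$\varepsilon\colon\ell\cdot r\Rightarrow1$ satisfies $\varepsilon\cdot\ell=1$
and $r\cdot\varepsilon=1$. Coretract adjunctions compose. For any $a$ and $b$ of
the appropriate types, restriction along $\ell$ is a bijection
\begin{equation}
  \label{eq:restrict}
  \{\text{2-cells }a\cdot r\Rightarrow b\}\longrightarrow
  \{\text{2-cells }a\Rightarrow b\cdot\ell\},
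  \qquad\varphi\longmapsto\varphi\cdot\ell,
\end{equation}
with inverse $\psi\mapsto(b\cdot\varepsilon)\circ(\psi\cdot r)$. In particular,
$\ell$ and $r$ determine $\varepsilon$.

\subsection{The definition of AWFS}
A \emph{2-functorial factorisation} on $\K$ is a 2-functor $K\colon\K^\two\to\K$
with morphisms $Lf\colon\dom f\to Kf$ and $Rf\colon Kf\to\cod f$, 2-natural in
$f$, such that $Rf\cdot Lf=f$. Then $L$ and $R$ are endo-2-functors of
$\K^\two$, with $L(h,k)=(h,K(h,k))$ and $R(h,k)=(K(h,k),k)$, and there are
2-natural transformations $\Phi_f=(1,Rf)\colon Lf\to f$ and
$\Lambda_f=(Lf,1)\colon f\to Rf$.

Suppose that $\mathsf L=(L,\Phi,\Sigma)$ is a 2-comonad and
$\mathsf R=(R,\Lambda,\Pi)$ a 2-monad. Then $\Sigma_f=(1,\sigma_f)$ and
$\Pi_f=(\pi_f,1)$, where
\begin{equation}
  \label{eq:units}
  \begin{aligned}
    \sigma_f\cdot Lf&=L^2f,&\qquad RLf\cdot\sigma_f&=1,&\qquad
    K(1,Rf)\cdot\sigma_f&=1,\\
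    Rf\cdot\pi_f&=R^2f,& \pi_f\cdot LRf&=1,& \pi_f\cdot K(Lf,1)&=1.
  \end{aligned}
\end{equation}

\begin{df}
  The pair $(\mathsf L,\mathsf R)$ is an \awfs\ if the squares
  $\Delta_f=(\sigma_f,\pi_f)\colon LRf\to RLf$ form a distributive law, that is,
  \begin{align*}
    R\Phi\cdot\Delta&=\Phi R,&
    R\Sigma\cdot\Delta&=\Delta L\cdot L\Delta\cdot\Sigma R,\\
    \Delta\cdot L\Lambda&=\Lambda L,&
    \Delta\cdot L\Pi&=\Pi L\cdot R\Delta\cdot\Delta R.
  \end{align*}
\end{df}

The two axioms on the left follow from~\eqref{eq:units}. On the right, the
domain component of the first is the coassociativity of $\Sigma$, and the
codomain component of the second is the associativity of $\Pi$. The two
remaining components coincide, so distributivity is the single equation
\begin{equation}
  \label{eq:dist}
  \sigma_f\cdot\pi_f=\pi_{Lf}\cdot K(\sigma_f,\pi_f)\cdot\sigma_{Rf}
  \colon KRf\longrightarrow KLf.
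\end{equation}

\section{Lax orthogonal AWFSs}
\label{sec:lofs}

A 2-monad $(T,i,m)$ is \emph{lax idempotent} if there is a modification
$\delta\colon Ti\Rightarrow iT$ with $\delta\cdot i=1$ and $m\cdot\delta=1$;
see~\cite{KL} for equivalent conditions. A 2-comonad is lax idempotent if the
2-monad obtained by reversing the morphisms, but not the 2-cells, is so. An
\awfs\ is \emph{lax orthogonal} if its 2-comonad and its 2-monad are both lax
idempotent.

\begin{df}
  Given $f\colon A\to B$ and $g\colon C\to D$, a morphism $d\colon B\to C$ is a
  \emph{universal filler from $f$ to $g$} if it has the following property. For
  each $d'\colon B\to C$ and each pair
  $\alpha\colon d\cdot f\Rightarrow d'\cdot f$,
  $\beta\colon g\cdot d\Rightarrow g\cdot d'$ with $g\cdot\alpha=\beta\cdot f$,
  there is exactly one $\theta\colon d\Rightarrow d'$ such that
  $\theta\cdot f=\alpha$ and $g\cdot\theta=\beta$.
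\end{df}

\begin{lemma}
  \label{l:criterion}
  An \awfs\ is lax orthogonal if, for every square $(h,k)\colon f\to g$, the
  morphism $K(h,k)$ is a universal filler from $Lf$ to $Rg$.
\end{lemma}
\begin{proof}
  Take squares $u\colon f\to g$ and $v\colon Rf\to Rg$, and a 2-cell
  $(\alpha,\beta)\colon Ru\cdot\Lambda_f\Rightarrow v\cdot\Lambda_f$. The
  universal property of $Ku$, applied to $\alpha$ and $\beta\cdot Rf$, says that
  $(\alpha,\beta)$ extends along $\Lambda_f$ to exactly one 2-cell
  $(\theta,\beta)\colon Ru\Rightarrow v$.

  Let $\delta_f\colon R\Lambda_f\Rightarrow\Lambda_{Rf}$ be the extension of the
  identity of $R\Lambda_f\cdot\Lambda_f=\Lambda_{Rf}\cdot\Lambda_f$, so that
  $\delta_f\cdot\Lambda_f=1$. The endo-2-cell $\Pi_f\cdot\delta_f$ of $R1_f$
  extends an identity, and hence is one. The parallel 2-cells
  $R^2u\cdot\delta_f$ and $\delta_g\cdot Ru$ have source $R(\Lambda_g\cdot u)$
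  and both extend an identity, so they are equal and $\delta$ is a modification.
  Thus $\mathsf R$ is lax idempotent. Passing to $\K^{\mathrm{op}}$ exchanges
  $\mathsf L$ with $\mathsf R$ and leaves the hypothesis unchanged, so
  $\mathsf L$ is lax idempotent too.
\end{proof}

\section{Simple 2-adjunctions}
\label{sec:simple}

From now on $\A$ has comma objects, $\K$ has pullbacks, and $F\colon\K\to\A$ is
left 2-adjoint to $U$, with unit $i$ and counit $e$. This section describes the
data that appear in the statement of the theorem.

\subsection{The induced 2-monad}
\label{sec:monad}
For $p\colon X\to Y$ in $\A$, let $K'p$ be the comma object $p\downarrow Y$,
with projections $q_p\colon K'p\to X$ and $R'p\colon K'p\to Y$. A morphism into
$K'p$ is a triple $[x,y,\xi]$ with $\xi\colon p\cdot x\Rightarrow y$. The
\emph{free split opfibration 2-monad} $\mathsf R'$ on $\A^\two$
(see~\cite{Street}, or~\cite{LNT} for a recent account in the case of
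categories) has unit $(L'p,1)$ and multiplication $(\pi'_p,1)$, where
$L'p=[1,p,1]$ and
\[
  K'(h,k)\cdot[x,y,\xi]=[h\cdot x,k\cdot y,k\cdot\xi],\qquad
  \pi'_p\cdot[[x,y,\xi],z,\zeta]=[x,z,\zeta\circ\xi].
\]
It induces a 2-monad $\mathsf S=U^\two\mathsf R'F^\two$ on $\K^\two$, whose unit
and multiplication we call $\eta$ and $\mu$. For $f\colon A\to B$ in $\K$, form
the pullback on the left, and transpose it to obtain the square on the right.
\[
  \xymatrix{
    Kf\ar[r]\ar[d]_{Rf}\ar@{}[dr]|{\mathrm{pb}}&UK'Ff\ar[d]^{Sf}\\
    B\ar[r]_-{i_B}&UFB}
  \qquad\qquad
  \xymatrix{
    FKf\ar[r]^-{t_f}\ar[d]_{FRf}&K'Ff\ar[d]^{R'Ff}\\
    FB\ar@{=}[r]&FB}
\]
This defines 2-functors $K$ and $R$, and the pullback squares form a 2-natural
transformation $\kappa\colon R\Rightarrow S$. Both $\eta_f$ and
$\mu_f\cdot S\kappa_f\cdot\kappa_{Rf}$ have codomain component $i_B$, the latter
because $Ue_{FB}\cdot UFi_B=1$. Hence there are unique $\Lambda_f=(Lf,1)$ and
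$\Pi_f=(\pi_f,1)$ with
\begin{equation}
  \label{eq:kappa}
  \kappa_f\cdot\Lambda_f=\eta_f,\qquad
  \kappa_f\cdot\Pi_f=\mu_f\cdot S\kappa_f\cdot\kappa_{Rf}.
\end{equation}
A morphism or 2-cell into $Rf$ is determined by its codomain component and its
composite with $\kappa_f$. Therefore $\Lambda$ and $\Pi$ inherit 2-naturality
and the monad axioms from $\eta$ and $\mu$. The 2-monad
$\mathsf R=(R,\Lambda,\Pi)$ is known as the \emph{codomain-preserving
  coreflection} of $\mathsf S$ \cite{Garner,CL}, and $f=Rf\cdot Lf$ is the
2-functorial factorisation \emph{associated} to $F\dashv U$.

Define
\[
  r_f=q_{Ff}\cdot t_f\colon FKf\to FA,\qquad
  w_f=\pi'_{Ff}\cdot K'(t_f,1)\colon K'FRf\to K'Ff.
\]
The formulas for $\mathsf R'$ give
\begin{equation}
  \label{eq:w}
  q_{Ff}\cdot w_f=r_f\cdot q_{FRf},\qquad w_f\cdot L'FRf=t_f,
\end{equation}
and the equations~\eqref{eq:kappa} transpose to $t_f\cdot FLf=L'Ff$ and
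$t_f\cdot F\pi_f=w_f\cdot t_{Rf}$. Composing these last two equations and the
naturality square of $t$ with the projection $q$, we get
\begin{equation}
  \label{eq:r}
  r_f\cdot FLf=1,\qquad r_f\cdot F\pi_f=r_f\cdot r_{Rf},\qquad
  r_g\cdot FK(h,k)=Fh\cdot r_f
\end{equation}
for all $(h,k)\colon f\to g$.

\subsection{Morphisms into $Kf$}
By construction, a morphism $x\colon X\to Kf$ amounts to a triple
\[
  x=\tr{a,b,\xi},\qquad a\colon FX\to FA,\quad b\colon X\to B,\quad
  \xi\colon Ff\cdot a\Rightarrow Fb,
\]
where $b=Rf\cdot x$ and $[a,Fb,\xi]=t_f\cdot Fx$; in particular $a=r_f\cdot Fx$.
Likewise, a 2-cell $\theta\colon\tr{a,b,\xi}\Rightarrow\tr{a',b',\xi'}$ amounts
to a pair $\varphi\colon a\Rightarrow a'$, $\beta\colon b\Rightarrow b'$ such
that
\begin{equation}
  \label{eq:cell}
  \xi'\circ(Ff\cdot\varphi)=F\beta\circ\xi,
\end{equation}
where $\varphi=r_f\cdot F\theta$ and $\beta=Rf\cdot\theta$. In this notation
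$Lf=\tr{1,f,1}$, and
\begin{equation}
  \label{eq:triples}
  \begin{aligned}
    \tr{a,b,\xi}\cdot y&=\tr{a\cdot Fy,\;b\cdot y,\;\xi\cdot Fy},\\
    K(h,k)\cdot\tr{a,b,\xi}&=\tr{Fh\cdot a,\;k\cdot b,\;Fk\cdot\xi}.
  \end{aligned}
\end{equation}

\subsection{Simplicity}

\begin{df}[{\cite[\S10]{CL}}]
  The 2-adjunction $F\dashv U$ is \emph{simple} if there is a coretract
  adjunction in $[\K^\two,\A^\two]$ with components $R'(FLf,1)\dashv(w_f,1)$.
\end{df}

We shall use simplicity only through the following consequence.

\begin{lemma}
  \label{l:simple}
  If $F\dashv U$ is simple, then for each $f$ there is a coretract adjunction
  $FLf\dashv r_f$.
\end{lemma}
\begin{proof}
  Put $v=K'(FLf,1)$. Taking domains gives a coretract adjunction $v\dashv w_f$
  in $\A$, say with counit $\omega$. Let
  $\varepsilon_f=q_{FRf}\cdot\omega\cdot L'FRf$. By~\eqref{eq:w} and
  $q_{FRf}\cdot v=FLf\cdot q_{Ff}$, this is a 2-cell $FLf\cdot r_f\Rightarrow1$.
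  We have $r_f\cdot FLf=1$ by~\eqref{eq:r}, while the naturality of $L'$
  and~\eqref{eq:w} give
  \[
    \varepsilon_f\cdot FLf=q_{FRf}\cdot\omega\cdot v\cdot L'Ff=1,\qquad
    r_f\cdot\varepsilon_f=q_{Ff}\cdot w_f\cdot\omega\cdot L'FRf=1.\qedhere
  \]
\end{proof}

\section{AWFSs through universal fillers}
\label{sec:main}

\begin{df}[{\cite[\S11]{CL}}]
  An \emph{$F$-embedding} $(f,r)$ is a morphism $f$ of $\K$ together with a
  coretract adjunction $Ff\dashv r$ in $\A$. A morphism $(f,r)\to(f',r')$ is a
  square $(h,k)\colon f\to f'$ with $r'\cdot Fk=Fh\cdot r$, and the 2-cells are
  those of $\K^\two$. We write $\Emb$ for the resulting 2-category and
  $G\colon\Emb\to\K^\two$ for the forgetful 2-functor.
\end{df}

\begin{lemma}
  \label{l:key}
  Let $(f\colon A\to B,r)$ be an $F$-embedding and $(h,k)\colon f\to g$ a square.
  \begin{enumerate}
  \item \label{item:unique} There is exactly one $d\colon B\to Kg$ such that
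    \[
      d\cdot f=Lg\cdot h,\qquad Rg\cdot d=k,\qquad r_g\cdot Fd=Fh\cdot r.
    \]
  \item \label{item:universal} This $d$ is a universal filler from $f$ to $Rg$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  (\ref{item:unique}) The last two equations say that $d=\tr{Fh\cdot r,k,\xi}$
  for some $\xi\colon Fg\cdot Fh\cdot r\Rightarrow Fk$. By~\eqref{eq:triples},
  the first then reads $\tr{Fh,k\cdot f,\xi\cdot Ff}=\tr{Fh,g\cdot h,1}$, that
  is, $\xi\cdot Ff=1$. There is exactly one such $\xi$, by~\eqref{eq:restrict}.

  (\ref{item:universal}) Take $d'=\tr{a,b,\xi'}$ and 2-cells
  $\alpha\colon d\cdot f\Rightarrow d'\cdot f$, $\beta\colon k\Rightarrow b$
  with $Rg\cdot\alpha=\beta\cdot f$. To give $\theta\colon d\Rightarrow d'$ with
  $\theta\cdot f=\alpha$ and $Rg\cdot\theta=\beta$ is to give
  $\varphi\colon Fh\cdot r\Rightarrow a$ with
  \[
    \varphi\cdot Ff=r_g\cdot F\alpha\qquad\text{and}\qquad
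    \xi'\circ(Fg\cdot\varphi)=F\beta\circ\xi.
  \]
  By~\eqref{eq:restrict}, the first equation has exactly one solution. The
  second compares 2-cells with source $Fg\cdot Fh\cdot r$, so,
  by~\eqref{eq:restrict} again, it can be tested after restriction along $Ff$.
  There it becomes the condition~\eqref{eq:cell} for the 2-cell $\alpha$, which
  holds.
\end{proof}

\begin{thm}
  \label{thm:main}
  Let $F\dashv U\colon\A\to\K$ be a simple 2-adjunction, where $\A$ has comma
  objects and $\K$ has pullbacks. Its associated 2-functorial factorisation
  underlies an \awfs\ $(\mathsf L,\mathsf R)$ on $\K$ such that:
  \begin{itemize}
  \item $(\mathsf L,\mathsf R)$ is lax orthogonal;
  \item the 2-category $\Coalg$ of $\mathsf L$-coalgebras and strict morphisms
    is isomorphic to $\Emb$ over $\K^\two$;
  \item $\mathsf R$ is the codomain-preserving coreflection of
    $U^\two\mathsf R'F^\two$.
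  \end{itemize}
\end{thm}
\begin{proof}
  We take for $\mathsf R$ the 2-monad of Section~\ref{sec:monad}, so the last
  assertion holds by definition. Let $\varepsilon_f$ be the counit of the
  adjunction $FLf\dashv r_f$ of Lemma~\ref{l:simple}.

  \smallskip\noindent\emph{The 2-comonad.}
  By the last equation of~\eqref{eq:r}, $Jg=(Lg,r_g)$ defines a 2-functor
  $J\colon\K^\two\to\Emb$ with $GJ=L$. Composition with $\Phi_g$ is a functor
  \[
    \Emb\bigl((f,r),Jg\bigr)\longrightarrow\K^\two(f,g),\qquad
    (h,d)\longmapsto(h,Rg\cdot d).
  \]
  It is bijective on objects by Lemma~\ref{l:key}(\ref{item:unique}). It is
  fully faithful by Lemma~\ref{l:key}(\ref{item:universal}), since a preimage of
  $(\alpha,\beta)$ is a pair $(\alpha,\theta)$ with
  $\theta\cdot f=Lg\cdot\alpha$ and $Rg\cdot\theta=\beta$. Thus there is a
  2-adjunction $G\dashv J$ with counit $\Phi$, and it generates a 2-comonad
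  $\mathsf L=(L,\Phi,\Sigma)$. If $\varepsilon$ is the counit of $Ff\dashv r$,
  then $\tr{r,1,\varepsilon}$ satisfies the equations of
  Lemma~\ref{l:key}(\ref{item:unique}) for the identity square of $f$. So the
  unit of $G\dashv J$ at $(f,r)$ is $(1,\tr{r,1,\varepsilon})$, and in particular
  \begin{equation}
    \label{eq:sigma}
    \sigma_f=\tr{r_f,1,\varepsilon_f},\qquad r_{Lf}\cdot F\sigma_f=r_f.
  \end{equation}

  \smallskip\noindent\emph{The distributive law.}
  Apply Lemma~\ref{l:key}(\ref{item:unique}) to the composite $F$-embedding
  $(LRf\cdot Lf,\,r_f\cdot r_{Rf})$ and the square
  $(1,\pi_f)\colon LRf\cdot Lf\to Lf$. It shows that at most one
  $d\colon KRf\to KLf$ satisfies
  \[
    d\cdot LRf=\sigma_f,\qquad RLf\cdot d=\pi_f,\qquad
    r_{Lf}\cdot Fd=r_f\cdot r_{Rf},
  \]
  as the first of these equations implies $d\cdot LRf\cdot Lf=L^2f$. The
  morphism $\sigma_f\cdot\pi_f$ satisfies all three, by \eqref{eq:units},
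  \eqref{eq:r} and~\eqref{eq:sigma}. So does
  $d=\pi_{Lf}\cdot K(\sigma_f,\pi_f)\cdot\sigma_{Rf}$, by the same equations and
  naturality:
  \begin{align*}
    d\cdot LRf&=\pi_{Lf}\cdot K(\sigma_f,\pi_f)\cdot L^2Rf
      =\pi_{Lf}\cdot LRLf\cdot\sigma_f=\sigma_f,\\
    RLf\cdot d&=R^2Lf\cdot K(\sigma_f,\pi_f)\cdot\sigma_{Rf}
      =\pi_f\cdot RLRf\cdot\sigma_{Rf}=\pi_f,\\
    r_{Lf}\cdot Fd&=r_{Lf}\cdot r_{RLf}\cdot FK(\sigma_f,\pi_f)\cdot F\sigma_{Rf}\\
      &=r_{Lf}\cdot F\sigma_f\cdot r_{LRf}\cdot F\sigma_{Rf}=r_f\cdot r_{Rf}.
  \end{align*}
  This proves~\eqref{eq:dist}, so $(\mathsf L,\mathsf R)$ is an \awfs.

  \smallskip\noindent\emph{Lax orthogonality.}
  Given $(h,k)\colon f\to g$, naturality and~\eqref{eq:r} show that $K(h,k)$ is
  the morphism $d$ that Lemma~\ref{l:key} assigns to the $F$-embedding
  $(Lf,r_f)$ and the square $(h,k\cdot Rf)\colon Lf\to g$. It is therefore a
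  universal filler from $Lf$ to $Rg$, and Lemma~\ref{l:criterion} applies.

  \smallskip\noindent\emph{The coalgebras.}
  The comparison 2-functor $\Emb\to\Coalg$ of $G\dashv J$ lies over $\K^\two$,
  and equips $(f,r)$ with the structure $(1,s)$, where $s=\tr{r,1,\varepsilon}$.
  It is injective on objects, since $s$ determines $r$. It is bijective on each
  set of morphisms, since the first component of the equation
  $s'\cdot k=K(h,k)\cdot s$ that defines coalgebra morphisms is
  $r'\cdot Fk=Fh\cdot r$. It is bijective on each set of 2-cells, since $\Emb$
  already contains all the 2-cells of $\K^\two$ between its morphisms.

  To see that it is surjective on objects, let $(1,s)\colon f\to Lf$ be any
  coalgebra. As $Rf\cdot s=1$, we can write $s=\tr{r,1,\varepsilon}$ for some
  $r$ and $\varepsilon\colon Ff\cdot r\Rightarrow 1$. The equation $s\cdot f=Lf$
  says that $r\cdot Ff=1$ and $\varepsilon\cdot Ff=1$. By \eqref{eq:triples}
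  and~\eqref{eq:sigma}, the third component of the coassociativity axiom
  $K(1,s)\cdot s=\sigma_f\cdot s$ is $Fs\cdot\varepsilon=\varepsilon_f\cdot Fs$,
  whence
  \[
    r\cdot\varepsilon=r_f\cdot Fs\cdot\varepsilon
    =r_f\cdot\varepsilon_f\cdot Fs=1.
  \]
  Thus $(f,r)$ is an $F$-embedding with counit $\varepsilon$, and its image is
  the given coalgebra.
\end{proof}

\begin{rmk}
  The proof used no hypothesis on $F\dashv U$ other than the adjunctions
  $FLf\dashv r_f$, one $f$ at a time. As shown in \cite[\S11]{CL}, they cannot
  be dispensed with. Indeed, if a comultiplication for $(L,\Phi)$ has the form
  $\sigma_f=\tr{r,1,\varepsilon}$ for a coretract adjunction $FLf\dashv r$, then
  the first component of $K(1,Rf)\cdot\sigma_f=1$ is $r=r_f$.
\end{rmk}

We finish with the case of 2-monads. A 2-monad $\mathsf T$ on $\K$ is called
\emph{simple} when the free algebra 2-adjunction between $\K$ and
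$\mathsf T\text{-}\mathrm{Alg}_s$ is simple.

\begin{cor}
  Let $\mathsf T$ be a simple 2-monad on a 2-category $\K$ with pullbacks and
  comma objects. Then $\K$ carries a lax orthogonal \awfs\ whose coalgebras are
  the morphisms $f$ equipped with a coretract adjunction $Tf\dashv r$ in
  $\mathsf T\text{-}\mathrm{Alg}_s$.
\end{cor}
\begin{proof}
  The forgetful 2-functor $\mathsf T\text{-}\mathrm{Alg}_s\to\K$ creates limits,
  so its domain has comma objects and Theorem~\ref{thm:main} applies.
\end{proof}

\end{document}
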